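\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cE}{\mathcal E}

\numberwithin{equation}{section}

\begin{document}
\title{Existence of Skyrme crystals with massive pions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the Skyrme energy over triply periodic fields and their period lattices at the same time. For every positive pion mass, we prove that there are crystals in equilibrium with respect to both, and that their energy per baryon comes arbitrarily close to the lowest possible value. At prescribed density the joint minimum is attained for every baryon number. Without this constraint, it is attained unless doubling the cell lowers the energy per baryon.
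\end{abstract}
\maketitle

\section{Introduction}

Let $\Lambda\subset\Real^3$ be a lattice and let $X=\Real^3/\Lambda$. We regard $SU(2)$ as the unit sphere $S^3\subset\Real^4$, with coordinates $(u_0,u_1,u_2,u_3)$ and vacuum $\one=(1,0,0,0)$. For a pion mass $m\geq0$, the Skyrme energy of $u\in W^{1,2}(X,S^3)$ is
\[
E(u)=\int_X e(u),\qquad e(u)=\abs{du}^2+\abs{\wedge^2du}^2+m^2\abs{u-\one}^2,
\]
where $\abs{\wedge^2du}^2=\sum_{i<j}\abs{\partial_iu\wedge\partial_ju}^2$. A map of finite energy is called a \emph{field}, and $E(u,U)$ denotes its energy on a subset $U$. The baryon number
\[
\deg u=\frac1{2\pi^2}\int_Xu^*\vol
\]
is an integer. The pointwise inequality $e(u)\geq6\abs{\det du}$ gives Faddeev's bound in the local form
\begin{equation}\label{eqn:faddeev}
\frac1{2\pi^2}\int_U\abs{u^*\vol}\leq\frac{E(u,U)}{12\pi^2}.
\end{equation}
Put $\Pi(a)=a/\abs a$. A field is a weak solution of the Skyrme equation if $t\mapsto E(\Pi(u+t\phi))$ is stationary at $t=0$ for all $\phi\in C^\infty(X,\Real^4)$.

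A periodic solution describes matter at zero pressure only if its lattice is in equilibrium too, see Speight \cite{speight}. We therefore call $(u,\Lambda)$ a \emph{Skyrme crystal} if $\deg u>0$, if $u$ is a weak solution, and if for every $A\in GL^+(3,\Real)$ the energy of $u\circ A^{-1}$ on $\Real^3/A\Lambda$ is at least $E(u)$.

Such crystals are the standard model of nuclear matter in Skyrme's theory. They were proposed by Klebanov \cite{klebanov}, and the best known candidate for $m=0$ was found numerically in \cite{kugler} and \cite{castillejo}. Harland, Leask and Speight \cite{hls} posed the problem of minimizing the energy over the field and the lattice together, and they found several crystals with $m>0$ numerically. For an integer $B\geq1$, the quantities in question are
\[
\cE_B(V)=\inf\set{E(u):\ \deg u=B,\ \mathrm{Vol}(X)=V},\qquad \cE_B=\inf_{V>0}\cE_B(V),
\]
where both $u$ and $X$ vary. Passing to a sublattice shows that $\cE_{nB}\leq n\cE_B$. Each half of the problem is understood separately.

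\begin{thm}[\cite{ak}; \cite{hls}, Section 3]\label{thm:known}
For a fixed lattice, $E$ has a minimizer in every degree. For a fixed $C^1$ field which is somewhere immersive, there is a unique flat metric on the torus which minimizes $E$.
\end{thm}

These two statements do not produce a crystal, because the lattices of a minimizing sequence may degenerate. A period may shrink to zero. A period may also become infinite, and then the limit consists of walls, chains or isolated Skyrmions. To our knowledge, the existence of a single Skyrme crystal has not been proved for any $m>0$. We prove the following.

\begin{thm}\label{thm:main}
(1) Let $m\geq0$. For all $B\geq1$ and $V>0$, the infimum $\cE_B(V)$ is attained.

(2) Let $m>0$. For every integer $N\geq1$ there is a Skyrme crystal $(u,\Lambda)$ with $\deg u\leq C(m)N$ and
\[
\frac{E(u)}{\deg u}\leq\min_{1\leq B\leq N}\frac{\cE_B}{B}.
\]

(3) Let $m>0$ and $B\geq1$. Either $\cE_B$ is attained, or $\cE_{2B}<2\cE_B$.
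\end{thm}

\begin{rem}
Let $E_*=\inf_B\cE_B/B$ be the lowest energy per baryon of periodic fields. By (2), $E_*$ is also the infimum over Skyrme crystals. By (3), if $\cE_B/B=E_*$ for some $B$, then $\cE_B$ is attained. So for each $m>0$, either there is a crystal with energy per baryon $E_*$, or there are infinitely many crystals whose energies per baryon decrease strictly to $E_*$.
\end{rem}

\begin{rem}
We do not decide which alternative in (3) holds for a given $B$. The crystals in (2) may have mirror planes. They are weak solutions under all variations, but we prove minimality only against variations which respect the mirrors. We make no claim about regularity, and our proofs of (2) and (3) do not cover $m=0$.
\end{rem}

Short periods are excluded by a topological argument. The real difficulty is a long period, which forces a thick, almost empty layer. We remove this layer by placing a mirror in it. The reflection in the mirror is combined with the reflection $r_j$ of $S^3$ which changes the sign of $u_j$, for some $j\in\set{1,2,3}$. This preserves the baryon density, and it is the kind of symmetry imposed in \cite{klebanov}. The field then meets its own image. The component $u_j$ is repelled and the other two pion components are attracted, so the interaction is negative on average over $j$.

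To state this precisely, let $\Sigma$ be a flat $2$-torus. We allow a finite group to act on $\Sigma$ by isometries and on $S^3$ by products of $r_1,r_2,r_3$, and \emph{equivariant} refers to this action. The systole of a flat torus is the length of its shortest period.

\begin{thm}\label{thm:tech}
Given $m>0$ and $\rho>0$, there are $T,C\geq1$ and $0<\varepsilon<1/100$ with the following property. Let $\Sigma$ have systole at least $\rho$, and let $u$ be an equivariant field on $\Sigma\times[0,T]$ with $E(u)\leq\varepsilon$. Then there are numbers $y\geq0$ and $T',T''\in(0,T]$, equivariant fields $v^1,v^2,v^3$ on $\Sigma\times[0,T']$, and an equivariant field $v^0$ on $\Sigma\times[0,T'']$ such that

(a) all four fields agree with $u$ near $\Sigma\times\set0$;

(b) the $j$-th component of $v^j$ vanishes on $\Sigma\times\set{T'}$ for $j=1,2,3$, and
\[
\frac13\sum_{j=1}^3E(v^j)\leq E(u)-y^{5/4};
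\]

(c) $v^0=\one$ on $\Sigma\times\set{T''}$, and $E(v^0)\leq E(u)+Cy$.
\end{thm}

Using a symmetry of the target to fix the sign of an interaction is a familiar idea. For well separated Skyrme solitons, see Manton, Schroers and Singer \cite{mss} and the work of Castillejo and Kugler discussed there. Their argument relies on a multipole expansion, which they derive from a regularity assumption. In Theorem \ref{thm:tech} the field need not be continuous and need not satisfy any equation. In place of an expansion, we select a good slice and estimate all of its Fourier modes at once by averaging over the position of the mirror.

Section \ref{sec:pre} treats the degree, short periods and cells bounded by mirrors. The fields of Theorem \ref{thm:tech} are built in Section \ref{sec:test}, and Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

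\subsection{The degree}
The facts in this subsection are known (see \cite{em,ak}). We recall their proofs because we need a local form of the argument.

Let $u$ be a field on a flat $3$-torus $X$. The forms $du_a\wedge du_b$ are closed in the sense of distributions and lie in $L^2$, so the Leibniz rule applies to their products with $W^{1,2}$ functions. Hence
\begin{equation}\label{eqn:stokes}
d(u^*\alpha)=u^*d\alpha
\end{equation}
for every smooth $2$-form $\alpha$ on $S^3$. For a measurable $U\subset X$, the area formula for Sobolev maps \cite{hajlasz} gives an integer valued function $d_U\in L^1(S^3)$, the signed number of preimages in $U$, such that
\begin{equation}\label{eqn:area}
\int_Uu^*\omega=\int_{S^3}d_U\,\omega
\end{equation}
for all smooth $3$-forms $\omega$. By \eqref{eqn:stokes}, $d_X$ is constant. Thus $\deg u$ is an integer.

\begin{lem}\label{lem:weak}
Let $u_n$ be fields on $X$ with bounded energy which converge weakly in $W^{1,2}$ to $u$. Then $E(u)\leq\liminf E(u_n)$ and $\deg u_n\to\deg u$.
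\end{lem}
\begin{proof}
The $2\times2$ minors converge as distributions, hence weakly in $L^2$. This gives the first claim. The $3\times3$ minors are the forms $d(u_{n,a}\,du_{n,b}\wedge du_{n,c})$, so they converge as distributions. They are bounded by $\abs{\wedge^2du_n}^{3/2}$, so they converge weakly in $L^{4/3}$. Since $u_n\to u$ in $L^4$, the degrees converge.
\end{proof}

\subsection{Short periods}
By Minkowski's reduction theory, a flat torus of dimension $d\leq3$ has a basis of periods $b_1,\dots,b_d$, ordered by length, such that $\abs{b_1}$ is the systole and $\prod\abs{b_i}$ is at most a universal multiple of the volume. The torus is therefore linearly bi-Lipschitz, with a universal constant, to the product of circles of lengths $\abs{b_i}$. It fibres over a circle, with fibres spanned by $b_1,\dots,b_{d-1}$. We call the length of this circle the \emph{height} of the torus. It is comparable to $\abs{b_d}$, and hence to the diameter.

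\begin{lem}\label{lem:systole}
There is a universal $c_0>0$ such that a field of nonzero degree on a flat $3$-torus of systole $a$ satisfies $aE(u)\geq c_0$.
\end{lem}
\begin{proof}
We use a bisection argument, as in the theory of sweepouts of surfaces (compare \cite{bs}). We may assume that $X=S_1\times S_2\times S_3$ is a product of circles and that $S_1$ has length $a$. Put $\mu=(aE(u))^{1/2}$. By a box we mean a set $U=S_1\times J_2\times J_3$, where $J_i$ is an arc of $S_i$ or all of $S_i$.

Starting from $X$, we repeatedly divide each box into two. Suppose that $J_2$ is the longer of the two factors and has length $\ell$; the other case is symmetric. The function
\[
F(s)=\int_{S_1\times\set s\times J_3}\abs{\wedge^2du}
\]
satisfies $\int_{J_2}F\leq\ell\mu$ by the Cauchy--Schwarz inequality. So every arc of length $\ell/3$ in $J_2$ contains a Lebesgue point of $F$ where $F\leq4\mu$. If $J_2$ is an arc, we cut at such a point in its middle third. If $J_2$ is a circle, we cut at two such points, taken from two opposite arcs. Both new boxes have at most $5/6$ of the volume of $U$.

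Every box $U$ obtained in this way has at most four faces, and each face lies in one of the cuts. Test \eqref{eqn:stokes} with cut-off functions which increase linearly in thin collars of the faces. By \eqref{eqn:area}, we find
\[
\Big|\int_{S^3}d_U\,d\alpha\Big|\leq16\mu\sup\abs\alpha .
\]
So $d_U$ has total variation at most $16\mu$. Since it takes integer values, the Poincar\'e inequality shows that its mean $\frac1{2\pi^2}\int_Uu^*\vol$ is within $C\mu$ of an integer $n(U)$.

If $C\mu<1/4$, then $n$ is additive under each division. As $n(X)=\deg u\neq0$, there is a nested sequence of boxes with $n\neq0$ whose volumes tend to zero. This is impossible, because $u^*\vol$ is integrable.
\end{proof}

\subsection{Cells with mirrors}\label{subsec:cell}
A \emph{cell} is an oriented product
\[
X=\mathbb T\times I_1\times\dots\times I_k,\qquad0\leq k\leq3,
\]
of a flat torus $\mathbb T$ of dimension $3-k$ and compact intervals, in which each of the $2k$ faces carries a label $j\in\set{1,2,3}$. A field on $X$ is required to satisfy $u_j=0$ on each face with label $j$. Its energy and degree are defined by the same integrals as before. Two-dimensional cells are defined in the same way.

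We extend $u$ across a face with label $j$ by $u(\sigma x)=r_ju(x)$, where $\sigma$ is the reflection in that face. Since the $r_j$ commute, repeating this gives a field $\tilde u$ on the flat torus
\[
\tilde X=\mathbb T\times\prod_i\Real/4\abs{I_i}\mathbb Z ,
\]
which we call the \emph{unfolding}. The reflections in the faces generate a group $G$ of order $4^k$ acting on $\tilde X$, and the fields on $X$ correspond exactly to the $G$-equivariant fields on $\tilde X$. Both $\sigma$ and $r_j$ reverse orientation, so
\begin{equation}\label{eqn:unfold}
E(\tilde u)=4^kE(u),\qquad\deg\tilde u=4^k\deg u .
\end{equation}
In particular, $\deg u\in\frac1{64}\mathbb Z$.

\begin{lem}\label{lem:compact}
Let $u_n$ be fields of positive degree and bounded energy on cells $X_n$ of bounded diameter. After passing to a subsequence, there are a cell $X$ of the same type as the $X_n$ and a field $u$ on $X$ such that $\deg u=\deg u_n$, $\mathrm{Vol}(X)=\lim\mathrm{Vol}(X_n)$ and $E(u)\leq\liminf E(u_n)$.
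\end{lem}
\begin{proof}
We may assume that $k$, the labels and the degree do not depend on $n$. By Lemma \ref{lem:systole}, the systoles of $\tilde X_n$ are bounded below. So, along a subsequence, the reduced bases of the torus factors converge to a basis, and the lengths of the intervals converge to positive limits. Pull $u_n$ back to the limiting cell by linear maps which tend to the identity. This changes the energy by a factor tending to $1$. Now apply Lemma \ref{lem:weak} to the unfoldings. Equivariance passes to the limit.
\end{proof}

\section{Construction of test fields}\label{sec:test}

This section contains the proof of Theorem \ref{thm:tech}. The coordinate on the interval is $z$, and $C$ denotes constants which depend only on $m$ and $\rho$. Because the systole is at least $\rho$, the area of $\Sigma$ is at least $\pi\rho^2/4$, and
\begin{equation}\label{eqn:sobolev}
\norm\varphi_{L^4(\Sigma)}\leq C\norm\varphi_{W^{1,2}(\Sigma)}.
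\end{equation}

\subsection{Preparation}\label{subsec:prep}
We first fix $T$. Let
\[
\psi(s)=\frac13(\coth s+2\tanh s)-1 .
\]
From $\coth s-1=2\sum_{n\geq1}e^{-2ns}$ and $\tanh s-1=2\sum_{n\geq1}(-1)^ne^{-2ns}$ we get
\[
\int_0^\infty\psi(s)s^2\,ds=\frac13\Big(\frac12-\frac34\Big)\zeta(3)=-\frac{\zeta(3)}{12}<-\frac1{12}.
\]
Choose $\ell_0$ so that $\int_0^R\psi(s)s^2\,ds\leq-1/12$ for all $R\geq m\ell_0$, and put $\kappa=1/(8\ell_0^3)$. Then
\begin{equation}\label{eqn:average}
\int_0^{\ell_0}\psi(q\ell)\,\frac{3\ell^2\,d\ell}{\ell_0^3}\leq-2\kappa q^{-3}\qquad\text{for all }q\geq m.
\end{equation}
Now choose $T\geq\ell_0+3$ so large that
\begin{equation}\label{eqn:T}
\tanh(q(T-1))\geq1-\kappa q^{-3}\qquad\text{for all }q\geq m .
\end{equation}
The constant $\varepsilon$ will be taken small after these choices.

Next we select a slice. Set
\[
y(t)=\int_{\Sigma\times\set t}e(u),\qquad\tau(t)=\int_t^Ty(s)\,ds .
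\]
Suppose that $y>\tau^{19/20}$ almost everywhere in $(0,1)$. Then $\tau>0$ on $(0,1)$ and $(\tau^{1/20})'\leq-1/20$, so $\varepsilon^{1/20}\geq1/20$. For small $\varepsilon$ this is false. Hence there is $t\in(0,1)$ such that $y=y(t)$ and $\tau=\tau(t)$ satisfy
\begin{equation}\label{eqn:slice}
y\leq\tau^{19/20}\leq\varepsilon^{19/20},
\end{equation}
and such that the trace $g=u(\cdot,t)$ lies in $W^{1,2}(\Sigma,S^3)$ and satisfies
\begin{equation}\label{eqn:g}
\int_\Sigma\abs{dg}^2+\abs{\wedge^2dg}^2+m^2\abs{g-\one}^2\leq y .
\end{equation}
If $y=0$, then $g\equiv\one$, and we take all four fields to be the restriction of $u$ to $\Sigma\times[0,t]$. From now on $y>0$, and
\[
\eta=y^{1/4}.
\]

Let $P:S^3\to\Real^3$ send $a$ to the point of the closed ball $\set{\abs p\leq\eta}$ nearest to $(a_1,a_2,a_3)$. This map is $1$-Lipschitz, and $\abs{P(a)}\leq\abs{a-\one}$. For small $p\in\Real^3$ put $\Psi(p)=(\sqrt{1-\abs p^2},p)$. Both maps commute with the $r_j$, and $\Psi(P(a))=a$ when $\abs{a-\one}\leq\eta$.

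\subsection{Removing the large values}
Although $g$ has small energy, its image may be dense in $S^3$. The next lemma brings it close to the vacuum at negligible cost. It plays the role of Luckhaus' lemma \cite{luckhaus}. We first deform the large values into a map which factors through a tree, and then contract along the tree, which costs no quartic energy. The tree comes from the level sets of a distance function, as in the estimates for the Urysohn width of surfaces of small area \cite{gromov,guth}.

\begin{lem}\label{lem:fill}
If $\varepsilon$ is small enough, there is an equivariant field $v$ on $\Sigma\times[0,3\eta]$ with
\[
v(\cdot,0)=g,\qquad v(\cdot,3\eta)=\Psi(P(g)),\qquad E(v)\leq C\eta y .
\]
\end{lem}
\begin{proof}
In Steps 1--3 we assume that $g$ is smooth and equivariant. In place of \eqref{eqn:g}, we use only $\int\abs{dg}^2+m^2\abs{g-\one}^2\leq2y$.

\emph{Step 1. The exceptional discs.} Let $\varphi=\abs{g-\one}$. By \eqref{eqn:sobolev}, the set $\set{\varphi>\eta/2}$ has area at most $C\eta^{-4}y^2=Cy$. The integral of $\abs{d\varphi}$ over this set is then at most $Cy$. By the coarea formula, there is a regular value $\lambda\in(\eta/2,\eta)$ for which $\set{\varphi=\lambda}$ has length at most $Cy/\eta=C\eta^3$.

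This length is much smaller than $\rho$, so each circle of the level set bounds a small disc. Any two of these discs are nested or disjoint. Let $\Omega$ be the union of the maximal open discs and let $K=\Sigma\setminus\Omega$. The isoperimetric inequality gives
\[
\abs\Omega\leq C\eta^6\leq y .
\]
The interior of $K$ is connected, it misses the level set, and its area exceeds that of $\set{\varphi>\lambda}$. Hence $\varphi\leq\lambda<\eta$ on $K$.

Fix $\delta\in(0,1)$ and consider the Riemannian metric
\[
\abs\xi_\gamma^2=\abs{dg(\xi)}^2+\delta^2\abs\xi^2
\]
on $\Sigma$. Let $f$ be the $\gamma$-distance to $K$. Then $f$ vanishes outside $\Omega$, $\abs{df(\xi)}\leq\abs\xi_\gamma$ almost everywhere, and $\int\abs{df}^2\leq Cy$. By \eqref{eqn:sobolev},
\[
\int f^2\leq\abs\Omega^{1/2}\norm f_{L^4}^2\leq C\eta^2\Big(y+\int f^2\Big),
\]
and so
\begin{equation}\label{eqn:f}
\int_\Sigma f^2\leq C\eta^2y .
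\end{equation}

\emph{Step 2. The tree.} The $\gamma$-area of $\Omega$ is at most $Cy$. By the coarea formula, for each $k\geq1$ there is $s_k\in[2k\eta,(2k+1)\eta]$ such that $\set{f=s_k}$ has $\gamma$-length at most $Cy/\eta\leq\eta$. Put $s_0=0$. Then $\eta\leq s_{k+1}-s_k\leq3\eta$ for all $k\geq0$.

Let $k\geq1$ and let $U$ be a component of $\set{f>s_k}$. It lies in one disc $D$ of $\Omega$. Each point of $\set{f\leq s_k}\cap\overline D$ is joined to $\partial D$ within this set by a minimizing geodesic. If we regard $\overline D$ as a subset of a $2$-sphere, it follows that $U$ is a component of the complement of a closed connected set. Since the sphere is unicoherent, $\partial U$ is connected. Its $\gamma$-diameter is therefore at most its $\gamma$-length, and $g(\partial U)$ has diameter at most $\eta$.

Let $c_U\in S^3$ be the image under $\Pi$ of the centre of the smallest ball containing $g(\partial U)$. It is within $2\eta$ of every point of $g(\partial U)$. If $f(x)>s_k$, let $c_k(x)=c_U$, where $U$ is the component of $\set{f>s_k}$ containing $x$. Put $c_0(x)=\one$. Following a minimizing geodesic from $x$ towards $K$, we see that
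\begin{equation}\label{eqn:close}
\abs{g(x)-c_k(x)}\leq5\eta\qquad\text{if }s_k<f(x)\leq s_{k+1}.
\end{equation}
Apply this at a boundary point of the component of $\set{f>s_{k+1}}$ containing $x$. We obtain $\abs{c_{k+1}(x)-c_k(x)}\leq7\eta$ whenever $f(x)>s_{k+1}$.

Define a path $\beta_x:[0,f(x)]\to S^3$ as follows. It equals $\one$ on $[0,s_1]$. On $[s_k,s_{k+1}]$, for $k\geq1$, it runs at constant speed along the short geodesic from $c_{k-1}(x)$ to $c_k(x)$. It is stopped at time $f(x)$. Its speed is at most $C$. Set
\[
w(x,\theta)=\beta_x(\theta f(x)),\qquad0\leq\theta\leq1 .
\]
Then $w(\cdot,0)=\one$, and $w=\one$ on $\set{f\leq2\eta}\times[0,1]$. By \eqref{eqn:close}, $\abs{w(\cdot,1)-g}\leq C\eta$.

Suppose that $f(x)>0$. For $x'$ close to $x$, we have $c_k(x')=c_k(x)$ whenever $s_k<f(x)$. So $\beta_{x'}=\beta_x$ on their common domain. If also $\theta<1$, then $w(x',\theta')=\beta_x(\theta'f(x'))$ for all $(x',\theta')$ near $(x,\theta)$. Hence $w$ is Lipschitz, and almost everywhere
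\begin{equation}\label{eqn:rank}
\abs{dw(Z)}\leq C\abs{d(\theta f)(Z)}\quad\text{for all tangent vectors }Z .
\end{equation}
In particular, $dw$ has rank at most one.

\emph{Step 3. Three layers.} Let $\chi(s)=\max\set{1-s/\eta,0}$ and
\[
W=\Pi\big(w+\chi(f)(g-\one)\big).
\]
Then $W=g$ on $K\times[0,1]$. The map $W$ does not depend on $\theta$ where $f<2\eta$, and $W=w$ where $f>\eta$. Since $\abs{g-\one}\leq2\eta$ where $f\leq\eta$, we have $\abs{dW(\xi)}\leq C\abs\xi_\gamma$ for $\xi$ tangent to $\Sigma$.

On $\Sigma\times[0,\eta]$, let $v$ be the image under $\Pi$ of the linear interpolation from $g$ to $W(\cdot,1)$. On $\Sigma\times[\eta,2\eta]$, let $v=W(\cdot,2-z/\eta)$. On $\Sigma\times[2\eta,3\eta]$, let $v$ be the image under $\Pi$ of the linear interpolation from $W(\cdot,0)$ to $\Psi(P(g))$.

Throughout, $v=g$ over $K$, and
\begin{equation}\label{eqn:dominate}
\abs{dv(\xi)}\leq C\abs\xi_\gamma\quad\text{for }\xi\text{ tangent to }\Sigma .
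\end{equation}
In the first and third layers the two ends differ by at most $C\eta$, so $\abs{\partial_zv}\leq C$. In the second layer $\abs{\partial_zv}\leq Cf/\eta$, and $\partial_zv\wedge\partial_iv=0$ for $i=1,2$ by \eqref{eqn:rank}. Using $\abs\Omega\leq y$ and \eqref{eqn:f}, we conclude that
\begin{equation}\label{eqn:normal}
\int_{\Sigma\times[0,3\eta]}\abs{\partial_zv}^2+\sum_{i=1,2}\abs{\partial_zv\wedge\partial_iv}^2+\abs{v-\one}^2\leq C\eta y .
\end{equation}
The set $\Omega$, the metric $\gamma$ and the function $f$ are invariant under the group, and $U\mapsto c_U$ is equivariant. So $v$ is equivariant.

\emph{Step 4. The general case.} Let $g_n$ be the image under $\Pi$ of the convolution of $g$ with a radial mollifier of width $1/n$. In dimension two, $g_n$ is well defined for large $n$ and converges to $g$ in $W^{1,2}$ \cite{su}. It is equivariant. Apply Steps 1--3 to $g_n$ with $\delta=1/n$, keeping $y$ and $\eta$ fixed.

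The resulting maps $v_n$ are bounded in $W^{1,2}$. A weak limit $v$ is equivariant and has the required traces. It satisfies \eqref{eqn:normal}, because the $2\times2$ minors converge as distributions. Since $dg_n\to dg$ strongly in $L^2$, \eqref{eqn:dominate} gives, almost everywhere,
\[
\abs{dv(\xi)}\leq C\abs{dg(\xi)}\quad\text{for all }\xi\text{ tangent to }\Sigma .
\]
We apply this to an orthonormal basis of singular directions of $dg$ and get $\abs{\partial_1v\wedge\partial_2v}\leq C\abs{\wedge^2dg}$. Together with \eqref{eqn:g} and \eqref{eqn:normal}, this proves $E(v)\leq C\eta y$.
\end{proof}

\subsection{Gluing}
Put $p=P(g)$ and expand it in the orthonormal basis $\abs\Sigma^{-1/2}e^{ik\cdot x}$ of $L^2(\Sigma)$, with coefficients $\hat p_k\in\mathbb C^3$. We write $q=\sqrt{m^2+\abs k^2}$, and all sums run over $k$. Since $P$ is $1$-Lipschitz,
\begin{equation}\label{eqn:p}
\sum q^2\abs{\hat p_k}^2\leq y,\qquad\int_\Sigma\abs{\wedge^2dp}^2\leq y .
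\end{equation}

Let $p'$ be the part of $p$ with $q\leq1/\eta$. Then $\norm{p-p'}_{L^2}^2\leq\eta^2y$. By the lower bound on the systole, there are at most $C\eta^{-2}\abs\Sigma$ such frequencies. The Cauchy--Schwarz inequality therefore shows that every function $h$ on $\Sigma$ whose Fourier coefficients are bounded in modulus by those of $p'$ satisfies
\begin{equation}\label{eqn:sup}
\sup\abs h+\sup\abs{d_\Sigma h}\leq C\eta^{-1}y^{1/2}=C\eta .
\end{equation}

On $\Sigma\times[0,\eta]$ let $h=(1-z/\eta)p+(z/\eta)p'$. Here $\abs h\leq C\eta$ and $\abs{\partial_zh}=\abs{p-p'}/\eta\leq C$. Using \eqref{eqn:sup} for $p'$, we find
\[
\abs{\wedge^2dh}\leq C(\abs{\wedge^2dp}+\abs{dp}+\abs{dp'}).
\]
So $\Psi(h)$ joins $\Psi(p)$ to $\Psi(p')$ with energy at most $C\eta y$.

The last layer is $\Sigma\times[0,\ell]$, where $\ell\in(0,\ell_0]$ will be chosen below. For $j=1,2,3$, define $h^j:\Sigma\times[0,\ell]\to\Real^3$ by multiplying the Fourier coefficients of the $i$-th component of $p'$ by
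\[
\frac{\sinh q(\ell-z)}{\sinh q\ell}\quad\text{if }i=j,\qquad
\frac{\cosh q(\ell-z)}{\cosh q\ell}\quad\text{if }i\neq j .
\]
Then $h^j(\cdot,0)=p'$, and the $j$-th component of $h^j$ vanishes at $z=\ell$. We also set $h^0=(1-z)p'$ on $\Sigma\times[0,1]$.

For $j=0,1,2,3$, the field $v^j$ consists of four consecutive pieces:
\begin{itemize}
\item the field $u$ on $\Sigma\times[0,t]$;
\item the field of Lemma \ref{lem:fill};
\item the interpolation $\Psi(h)$;
\item the field $\Psi(h^j)$.
\end{itemize}
The traces match. The total lengths $T'=t+4\eta+\ell$ and $T''=t+4\eta+1$ are at most $T$. All multipliers depend only on $\abs k$ and act on each component separately, so the $v^j$ are equivariant. It remains to prove the two energy inequalities.

\subsection{Energy estimate}
Let $Q(h)=\int\abs{dh}^2+m^2\abs h^2$. The multipliers above take values in $[0,1]$, so \eqref{eqn:sup} holds for $h^j$ on every slice. Each $2\times2$ minor contains a derivative along $\Sigma$, and hence $\abs{\wedge^2dh^j}\leq C\eta\abs{dh^j}$. It follows that $E(\Psi(h^j))\leq(1+C\eta^2)Q(h^j)$, and
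\begin{equation}\label{eqn:total}
E(v^j)\leq E(u)-\tau+Cy^{5/4}+(1+C\eta^2)Q(h^j).
\end{equation}
As $Q(h^0)\leq Cy$, this proves (c).

For (b), let $\overline Q=\frac13\sum_{j=1}^3Q(h^j)$. A mode of unit amplitude with the first multiplier contributes $q\coth q\ell$ to $Q$, and one with the second contributes $q\tanh q\ell$. Each component has the first multiplier for exactly one value of $j$. Therefore
\[
\overline Q=\sum_{q\leq1/\eta}q\,(1+\psi(q\ell))\abs{\hat p_k}^2\leq\sum q\,(1+\psi(q\ell))\abs{\hat p_k}^2 .
\]
Put
\[
A=\sum q\abs{\hat p_k}^2,\qquad S=\sum q^{-2}\abs{\hat p_k}^2 .
\]
By \eqref{eqn:average}, we can choose $\ell\in(0,\ell_0]$ such that
\begin{equation}\label{eqn:upper}
\overline Q\leq A-2\kappa S .
\end{equation}

We compare this with the energy $\tau$ that was removed. The map $P(u)$ on $\Sigma\times[t,T]$ has trace $p$ at $z=t$ and satisfies $Q(P(u))\leq\tau$. Among all functions on $[t,T]$ with value $1$ at $t$, the minimum of $\int\abs{\phi'}^2+q^2\abs\phi^2$ is $q\tanh q(T-t)$. So \eqref{eqn:T} gives
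\begin{equation}\label{eqn:lower}
\tau\geq A-\kappa S .
\end{equation}
By H\"older's inequality and \eqref{eqn:p}, $A\leq S^{1/4}y^{3/4}$.

If $A\leq\tau/2$, then $\tau-\overline Q\geq\tau/2$. If $A>\tau/2$, then \eqref{eqn:upper} and \eqref{eqn:lower} give
\[
\tau-\overline Q\geq\kappa S\geq\frac{\kappa\tau^4}{16y^3}.
\]
By \eqref{eqn:slice}, $\tau\geq y^{20/19}$. Hence in both cases $\tau-\overline Q\geq c\,y^{23/19}$, where $c=\min\set{1/2,\kappa/16}$. Also $\overline Q\leq A\leq y/m$. Averaging \eqref{eqn:total} over $j=1,2,3$, we arrive at
\[
\frac13\sum_{j=1}^3E(v^j)\leq E(u)-c\,y^{23/19}+Cy^{5/4}.
\]
Since $23/19<5/4$ and $y\leq\varepsilon^{19/20}$, the right side is at most $E(u)-y^{5/4}$ when $\varepsilon$ is small. This completes the proof of Theorem \ref{thm:tech}.

\section{Proof of the main theorem}\label{sec:proof}

(1) Take a minimizing sequence for $\cE_B(V)$. By Lemma \ref{lem:systole}, the systoles are bounded below. As the volume is fixed, the reduced bases are bounded, and so are the diameters. Lemma \ref{lem:compact} gives a minimizer.

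\medskip
For (2) and (3), let $m>0$ and fix a number $L>0$, to be specified in each case. Let $\mathcal C$ be the set of pairs $(X,u)$, where $X$ is a cell and $u$ is a field on $X$ with $\deg u>0$ and $E(u)\leq L$. By \eqref{eqn:unfold} and Lemma \ref{lem:systole}, $\tilde X$ has systole at least $\rho=c_0/(64L)$. Take $T$ and $\varepsilon$ from Theorem \ref{thm:tech} for this $\rho$. Choose an integer $M>16L/\varepsilon$ and put $D=2TM$.

A cell projects onto each of its interval factors. It also projects onto a circle, by any fibration of its torus factor by parallel subtori. The fibres of such a projection are two-dimensional cells $\Sigma$, and $\tilde\Sigma$ has systole at least $\rho$. The preimage of an arc $[a,b]$ of the base is a slab $\Sigma\times[a,b]$. We call the slab \emph{empty} if $b-a>2T$ and the energy of $u$ on it is at most $\varepsilon/16$.

Given an empty slab, we unfold $\Sigma$ and apply Theorem \ref{thm:tech} twice: on $[a,a+T]$, and on $[b-T,b]$ with the direction of $z$ reversed. Let $y$ and $y'$ be the two numbers obtained. Delete the slab, and attach to the two new ends the fields $v^j$, restricted to $\Sigma$. We use the same $j$ at both ends and give both new faces the label $j$. We call this operation \emph{cutting}. It produces one cell if the base is a circle, and two cells if the base is an interval.

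By (b), for some $j\in\set{1,2,3}$ the total energy after cutting is at most
\begin{equation}\label{eqn:cut}
E(u)-\frac1{16}\big(y^{5/4}+y'^{\,5/4}\big).
\end{equation}
The deleted part and the attached parts each have total energy at most $\varepsilon$. By \eqref{eqn:faddeev}, the total degree changes by less than $1/64$. All degrees lie in $\frac1{64}\mathbb Z$, so the total degree does not change.

\medskip
(2) Take $L=N\cE_1+1$ and let
\[
\beta=\inf_{(X,u)\in\mathcal C}\frac{E(u)}{\deg u}.
\]
For $B\leq N$ we have $\cE_B\leq B\cE_1<L$, and therefore $\beta\leq\cE_B/B$. We show that $\beta$ is attained.

Let $(X,u)\in\mathcal C$. Suppose that an interval factor is longer than $D$, or that the torus factor has height greater than $D$. Divide the corresponding base into $M$ arcs of equal length. The slab over one of them is empty, and we cut there. Since the total degree is preserved and the total energy does not increase, one of the resulting pairs lies in $\mathcal C$ and has energy per baryon at most $E(u)/\deg u$. We keep this pair and repeat.

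Each step either lowers the dimension of the torus factor, or shortens one interval by at least $T$ and leaves the other factors unchanged. So the process stops, and it stops at a cell whose diameter is at most a universal multiple of $D$. Hence there is a minimizing sequence for $\beta$ on cells of bounded diameter. By Lemma \ref{lem:compact}, some $(X,u)\in\mathcal C$ attains $\beta$. No field of the same degree on any cell has less energy than $u$.

We claim that the unfolding $\tilde u$ is a Skyrme crystal. This is an instance of the principle of symmetric criticality \cite{palais}, which we verify directly.

For $\phi\in C^\infty(\tilde X,\Real^4)$ and small $t$, let $u_t=\Pi(\tilde u+t\phi)$. The minors of $du_t$ of any order are linear combinations of $1$ and of the minors of $d\tilde u$ of at most that order, with bounded coefficients which are smooth in $t$. Thus $E(u_t)$ is differentiable in $t$, and $\deg u_t$ is continuous, hence constant. The derivative of $E(u_t)$ at $t=0$ is a $G$-invariant linear functional of $\phi$. It vanishes for equivariant $\phi$ by minimality. Averaging over $G$ shows that it vanishes for all $\phi$. So $\tilde u$ is a weak solution.

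For a symmetric $3\times3$ matrix $H$, let $F_H(t)$ be the energy of $\tilde u\circ e^{-tH}$ on the deformed torus. Then $F_H'(0)$ is linear in $H$. It does not change when $H$ is conjugated by the linear part of an element of $G$. If $H$ commutes with all these linear parts, then $e^{tH}$ maps $X$ to a cell, and $F_H'(0)=0$ by minimality. By averaging, $F_H'(0)=0$ for every $H$.

In orthonormal coordinates in which $H$ is diagonal with entries $\lambda_i$,
\begin{multline*}
F_H(t)=e^{t\operatorname{tr}H}\int_{\tilde X}\Big(\sum_ie^{-2t\lambda_i}\abs{\partial_i\tilde u}^2\\
+\sum_{i<j}e^{-2t(\lambda_i+\lambda_j)}\abs{\partial_i\tilde u\wedge\partial_j\tilde u}^2+m^2\abs{\tilde u-\one}^2\Big).
\end{multline*}
This function is convex, which is the convexity used in \cite{hls}. Hence $F_H(1)\geq F_H(0)$. Every $A\in GL^+(3,\Real)$ is the product of a rotation and some $e^H$, so the claim follows.

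Finally, $E(\tilde u)/\deg\tilde u=\beta$ by \eqref{eqn:unfold}, and $\deg\tilde u\leq64L/(12\pi^2)\leq C(m)N$ by \eqref{eqn:faddeev}.

\medskip
(3) Assume that $\cE_{2B}=2\cE_B$. We must show that $\cE_B$ is attained. Take $L=\cE_B+1$. Let $\delta>0$ be small, and let $u$ be a field of degree $B$ on a torus $X$ with $E(u)\leq\cE_B+\delta$. Below, $C$ does not depend on $\delta$, $X$ or $u$.

Consider a projection of $X$ onto a circle of length greater than $D$, with fibre $\Sigma$. Divide the circle into $M$ arcs which carry equal energy. At least one arc is longer than $2T$, and the slab over any such arc is empty.

Cut $u$ along one of these slabs. The result is a field of degree $B$ on a cell $\Sigma\times I$ whose two faces have the same label. A single reflection turns it into a field of degree $2B$ on a torus. By \eqref{eqn:cut},
\[
2\cE_B=\cE_{2B}\leq2\cE_B+2\delta-\frac18\big(y^{5/4}+y'^{\,5/4}\big).
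\]
Thus $y+y'\leq C\delta^{4/5}$ for each of these slabs.

We now return to $u$ and use (c) instead of (b). Replace each of these slabs by the two fields $v^0$ which belong to its ends, joined along the faces where they equal $\one$. One replacement raises the energy by at most $C\delta^{4/5}$. By \eqref{eqn:faddeev} it changes the degree by less than $1$, hence not at all. After at most $M$ replacements, every arc has length at most $2T$. The new field equals $\one$ on a fibre, so we may reglue along this fibre without a shift. We obtain a field of degree $B$ with energy at most $\cE_B+C\delta^{4/5}$ on an orthogonal product $\Sigma\times S_1$, where $S_1$ is a circle of length at most $D$.

We use this procedure at most three times. If the height of $X$ exceeds $D$, we apply it to the corresponding projection and reach $\Sigma\times S_1$. If the height of $\Sigma$ exceeds $D$, we apply it again and reach a product $S\times S_1\times S_2$ of circles with $\abs{S_1},\abs{S_2}\leq D$. If $\abs S>D$, we apply it once more. Wherever we stop, the diameter is at most a universal multiple of $D$, and the energy exceeds $\cE_B$ by an amount which tends to zero with $\delta$. For small $\delta$ all these energies stay below $L$, as required.

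Hence $\cE_B$ has a minimizing sequence on tori of bounded diameter, and Lemma \ref{lem:compact} provides a minimizer. \qed

\end{document}
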